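\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Laminates of unbounded contrast]{Sharp gradient estimates for parabolic and elliptic systems from laminates of unbounded contrast}
\author{Claude}
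\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R05, 35B65, 35K65, 35J70}
\keywords{Linear laminates, non-uniform ellipticity, partially Dini coefficients, partially H\"older coefficients}

\begin{abstract}
We remove the uniform ellipticity from the interior gradient estimates for linear laminates. The coefficients are multiplied by an arbitrary weight $\mu(x^d)$ with $\mu,\mu^{-1}\in L_1$. No Muckenhoupt or doubling condition is imposed. The tangential derivatives and the normal flux of a solution are shown to be continuous under a Dini condition weighted by an explicit function $\kappa$ determined by $\mu$, and this condition is sharp. We also characterize the weights for which the partial Schauder estimate holds with a given loss of exponent. For $\mu,\mu^{-1}\in L_p$ the optimal loss is $1/p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

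We study divergence form parabolic and elliptic systems which describe a stack of parallel layers whose conductivities, or stiffnesses, may be arbitrarily large and arbitrarily small. The question is how much regularity along the layers is needed to control the gradient of a weak solution.

For uniformly elliptic systems the theory is well developed. Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{CKV} obtained Lipschitz estimates for elliptic systems whose coefficients depend only on the last variable $x^d$. Dong \cite{D} treated parabolic systems whose coefficients and data are measurable in $x^d$ and have Dini $L_2$-mean oscillation in $z'=(t,x')$. He proved that solutions are Lipschitz in $x$ and that $D_{x'}u$ and the normal flux $U$ are continuous. He also showed that these two quantities are $C^{\delta/2,\delta}$ if the coefficients and data are $C^{\delta/2,\delta}$ in $z'$. Dong and Xu \cite{DX1,DX2} developed the theory under $L_1$-mean oscillation conditions and applied it to the composites with curved interfaces of \cite{LV,LN}.

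Without uniform ellipticity, the closest results that we know concern the weight $(x^d)^a$ on a half space, with a conormal or Dirichlet condition on the hyperplane of degeneracy. Schauder estimates in this setting are due to Sire, Terracini, and Vita \cite{STV1,STV2} and Audrito, Fioravanti, and Vita \cite{AFV}, and, for coefficients of partially Dini mean oscillation, to Dong and Jeon \cite{DJ1,DJ2}. See \cite{MP,DP} for Sobolev estimates. The general theories of $A_2$ weights \cite{FKS} and of non-uniformly elliptic equations \cite{Tr,BS} concern scalar equations and give pointwise bounds for the solution only.

In this paper we consider the system
$$
-\mu u_t+D_\alpha(\mu A^{\alpha\beta}D_\beta u)+\text{lower-order terms}=\Div\big((1+\mu)g\big)+(1+\mu)f,
$$
where $A$ is uniformly elliptic and $\mu=\mu(x^d)$ is any positive function such that $\mu$ and $\sigma=1/\mu$ are integrable. The weight may degenerate and blow up on dense sets. The relevant quantity turns out to be
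$$
\kappa(r)=\frac1r\sup\Big\{\int_I(\mu+\sigma)\,:\,I\text{ is an interval with }\int_I\mu\int_I\sigma\le r^2\Big\}.
$$
Let $\omega$ be the $L_1$-mean oscillation in $z'$ of the coefficients and data. We prove that $D_{x'}u$ and $U$ are bounded and continuous if
$$
\int_0^1\big(\omega(r)+r\big)\,\kappa(r)\,\frac{dr}r<\infty;
$$
see Theorem \ref{thm1}. Theorem \ref{thm5} and Remark \ref{rem6} show that this condition is sharp for every possible $\kappa$. In the H\"older scale we obtain a necessary and sufficient condition on the individual weight. Regularity of order $\gamma+\theta$ in $z'$ of the coefficients and data yields regularity of order $\gamma$ of $D_{x'}u$ and $U$ if and only if, locally, $\kappa(r)=O(r^{-\theta})$; see Theorems \ref{thm2} and \ref{thm4}. The loss $\theta$ never exceeds one, and it is at most $1/p$ when $\mu,\sigma\in L_p$. The case $\mu\equiv1$ contains Theorems 2.1 and 2.2 of \cite{D}. The threshold $1/p$ persists if the time derivative carries no weight; see Theorem \ref{thm3}.

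The proofs in \cite{D,DX1,DX2,DJ1} use Campanato's method. We use instead a Littlewood--Paley decomposition in $z'$, which needs no doubling property. Following \cite{D}, we work with $D_{x'}u$ and $U$. We partially invert the coefficient matrix, as is classical in the homogenization of laminates \cite{Ba}. At a fixed frequency, the frozen system is then an ordinary differential system for $(u,U)$. We show that it has an exponential dichotomy, uniformly in $\mu$, if distance is measured by counting intervals with $\int_I\mu\int_I\sigma=r^2$. Such intervals are familiar from the spectral theory of strings and canonical systems; see, for instance, \cite{LPW}. The time derivative is handled by Kaplan's device \cite{Ka}, and in Section \ref{sec5} we use Bony's paraproducts \cite{Bo}.

Section \ref{sec2} contains the statements and Section \ref{sec3} the basic estimate at one frequency. The positive results are proved in Sections \ref{sec4} and \ref{sec5}, and their converses in Section \ref{sec6}. An approximation lemma is proved in the Appendix.

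\section{Notation and main results}\label{sec2}

Let $d\ge2$. We write $s=x^d$, $x=(x',s)$, $z'=(t,x')\in\bR^d$, and $z=(t,x)=(z',s)$. The system under consideration is
\begin{equation}\label{sys}
\cP u:=-\rho u_t+D_\alpha(\mu A^{\alpha\beta}D_\beta u+\mu B^\alpha u)+\mu\hat B^\alpha D_\alpha u+\mu Cu=\Div(\bar\mu g)+\bar\mu f,
\end{equation}
where $u$ takes values in $\bR^n$, $\bar\mu=1+\mu$, and either $\rho=\mu$ or $\rho=1$. The coefficients are real measurable $n\times n$ matrices on $\bR^{d+1}$, bounded by $K$, and
$$
A^{\alpha\beta}_{ij}\xi^\alpha_i\xi^\beta_j\ge\nu|\xi|^2\quad\text{for all }\xi\in\bR^{d\times n}.
$$
The data $f$ and $g=(g_1,\dots,g_d)$ are bounded and measurable on $\bR^{d+1}$.

\subsection{Notation}
Set
$$
Q_R=(-R^2,0)\times B_R,\quad \cQ_R=(-R^2,R^2)\times B_R,\quad Q'_r(z')=(t-r^2,t)\times B'_r(x'),
$$
where $B'_r(x')$ is a ball in $\bR^{d-1}$. By $|\cdot|_{0;\Omega}$ we denote the $L_\infty$ norm. The set $\Omega$ is omitted when it is the whole space. A weak solution in $\Omega$ is a distributional solution with $u\in L_2(\Omega,(\rho+\mu)dz)$ and $Du\in L_2(\Omega,\mu\,dz)$. The sum of these two norms is called the energy norm. We put
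$$
U=\mu A^{d\beta}D_\beta u+\mu B^du-\bar\mu g_d,\qquad V=(D_{x'}u,U),
$$
$$
\cD=|f|_0+|g|_0+\|u\|_{L_2(Q_1,(\rho+\mu)dz)}.
$$

\subsection{Weights}
A \emph{weight} is an a.e.\ positive function $\mu(s)$ such that $\mu$ and $\sigma:=1/\mu$ belong to $L_1(-1,1)$. We always set $\mu=1$ outside $(-1,1)$. Let $w=\mu+\sigma$, and let $K$ also be a bound for $\|w\|_{L_1(-1,1)}$. For an interval $I$ we write $\mu(I)=\int_I\mu\,ds$, and similarly for other functions. Define
$$
\ell(I)=\sqrt{\mu(I)\sigma(I)},\qquad m(r)=\sup_{\ell(I)\le r}w(I),\qquad \kappa(r)=m(r)/r.
$$
Note that $|I|\le\ell(I)\le w(I)/2$, so that $2r\le m(r)\le K+2r$. An interval with $\ell(I)=r$ is called an \emph{$r$-cell}.

\subsection{Partially Dini and partially H\"older spaces}
On an interval $I$ we use the probability density $p_I=\frac12\big(\mu/\mu(I)+\sigma/\sigma(I)\big)$. Set
$$
\omega_h(r)=\sup_{z_0',\ \ell(I)=r}\fint_{Q'_r(z_0')}\fint_{Q'_r(z_0')}\int_I|h(z',s)-h(y',s)|\,p_I(s)\,ds\,dy'\,dz',
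$$
$$
\cJ[\omega]=\int_0^1\omega(r)\kappa(r)\,\frac{dr}r .
$$
Whatever the weight, $\omega_h(r)$ is at most the largest oscillation of $h(\cdot,s)$ over a cylinder $Q'_r$.

For $b\ge2$ let $|z'|_b=\max(|t|^{1/b},|x'|)$, and define $|z|_b$ similarly. For $\delta\in(0,1]$, the norm of $C^{\delta/b,\delta}_{z'}(\Omega)$ is
$$
|h|_{z',\delta/b,\delta;\Omega}=|h|_{0;\Omega}+\sup_{(z',s),(y',s)\in\Omega}\frac{|h(z',s)-h(y',s)|}{|z'-y'|_b^\delta}.
$$
For $\delta\in(1,2)$, the norm of $C^{\delta/2,\delta}_{z'}(\Omega)$ is
$$
|h|_{0;\Omega}+|D_{x'}h|_{z',(\delta-1)/2,\delta-1;\Omega}+\sup_{(t_1,x),(t_2,x)\in\Omega}\frac{|h(t_1,x)-h(t_2,x)|}{|t_1-t_2|^{\delta/2}}.
$$
Null sets of $s$ are disregarded. For time-independent functions we write $C^\delta_{x'}$.

\subsection{Main results}
We begin with the Dini case.

\begin{theorem}\label{thm1}
Let $\mu$ be a weight, $\rho=\mu$, and $\omega(r)=\omega_A(r)+\omega_B(r)+r$. Suppose that $\cJ[\omega]$ and $\cJ[\omega_g]$ are finite. If $u$ is a weak solution of \eqref{sys} in $Q_1$, then $u$ and $V$ are continuous in $\overline{Q_{1/2}}$, and
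$$
|u|_{z',1/2,1;Q_{1/2}}+|V|_{0;Q_{1/2}}\le N(\cJ[\omega_g]+\cD),
$$
where $N=N(d,n,\nu,K,\omega\kappa)$.
\end{theorem}

By the definition of $U$, the same bound holds for $|D_du|/(1+\sigma)$. The solution $u=\int_0^s\sigma$ of $\Div(\mu Du)=0$ shows that the factor $\sigma$ is needed.

\begin{theorem}\label{thm2}
Let $\rho=\mu$, $\theta\in[0,1]$, $\gamma\in(0,1)$, and $\delta=\gamma+\theta$. Suppose that
\begin{equation}\label{kap}
\kappa(r)\le K_1r^{-\theta}\quad\text{for }0<r\le1.
\end{equation}
Let $A,B,g\in C_{z'}^{\delta/2,\delta}$. If $\delta>1$, let also $\hat B,C,f\in C_{z'}^{(\delta-1)/2,\delta-1}$. Then any weak solution of \eqref{sys} in $Q_1$ satisfies
\begin{equation}\label{hol}
|u|_{z',(1+\gamma)/2,1+\gamma;Q_{1/2}}+|V|_{z',\gamma/2,\gamma;Q_{1/2}}\le N\cD_1
\end{equation}
and, for $(z',s_1),(z',s_2)\in Q_{1/2}$ with $s_1<s_2$,
\begin{equation}\label{hols}
|V(z',s_1)-V(z',s_2)|\le N\cD_1\,w([s_1,s_2])^\gamma .
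\end{equation}
Here $\cD_1$ is the sum of $\cD$ and the H\"older norms of the data listed above, and $N$ depends only on $d,n,\nu,K,K_1,\gamma,\theta$, and the H\"older norms of the coefficients.
\end{theorem}

Every weight satisfies \eqref{kap} with $\theta=1$. The next theorem concerns an unweighted time derivative. Its hypothesis holds in particular for coefficients and data in $C_{z'}^{\delta/2,\delta}$.

\begin{theorem}\label{thm3}
Let $\rho=1$, $p\in(1,\infty)$, $w\in L_p(-1,1)$, $b=2+1/p$, and $\delta\in(1/p,1)$. Let all the coefficients and data belong to $C_{z'}^{\delta/b,\delta}$. Then for any weak solution of \eqref{sys} in $Q_1$, $V$ is continuous in $\overline{Q_{1/2}}$, and for any $\gamma\in(0,\delta-1/p)$,
$$
|u|_{0;Q_{1/2}}+|V|_{z',\gamma/b,\gamma;Q_{1/2}}\le N\cD_1 .
$$
Here $\cD_1$ is the sum of $\cD$ and the H\"older norms of the data, and $N$ depends only on $d,n,\nu,K,p,\delta,\gamma$, $\|w\|_{L_p(-1,1)}$, and the H\"older norms of the coefficients.
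\end{theorem}

Elliptic systems are included as the time-independent case. The conditions above are already necessary for the scalar equation
\begin{equation}\label{model}
\Div(\mu Du)=\Div(\bar\mu g)\quad\text{in }B_1 .
\end{equation}

\begin{theorem}\label{thm4}
Let $\mu$ be a weight, $\theta\in[0,1]$, $\gamma\in(0,1)$, and $\delta=\gamma+\theta$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every compact $J\subset(-1,1)$, the ratio $w(I)/\ell(I)^{1-\theta}$ is bounded over the intervals $I\subset J$.
\item[(b)] For $\rho=\mu$ and all coefficients and data as in Theorem \ref{thm2}, every weak solution of \eqref{sys} in $Q_1$ has $V\in C_{z'}^{\gamma/2,\gamma}(Q_R)$ for all $R<1$.
\item[(c)] Every weak solution of \eqref{model} with $g\in C^\delta_{x'}$ has $V\in C^\gamma_{x'}(B_R)$ for all $R<1$.
\end{enumerate}
Moreover, if $\theta>0$ and $V$ is locally bounded for every weak solution of \eqref{model} with $g\in C^\theta_{x'}$, then {\rm(a)} holds.
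\end{theorem}

\begin{theorem}\label{thm5}
Let $\mu$ be an even weight which is nondecreasing on $(0,\infty)$. Let $\omega$ be nondecreasing on $(0,1]$ with $\omega(0+)=0$, and let $\omega(r)r^{-\delta}$ be nonincreasing for some $\delta<1$. If $\cJ[\omega]=\infty$, then there are a bounded $g$, with modulus of continuity $N\omega$ in $x'$, and a weak solution of \eqref{model} such that $D_1u$ is unbounded in every neighborhood of the origin.
\end{theorem}

\begin{corollary}\label{cor}
Let $\rho=\mu$, $p\in[1,\infty)$, and $\mu,\mu^{-1}\in L_p(-1,1)$.

i) For $1/p<\delta<1+1/p$, Theorem \ref{thm2} applies with $\gamma=\delta-1/p$. No larger exponent is valid for all such weights.

ii) Let $p>1$, $\delta=1/p$, and $A,B,g\in C_{z'}^{\delta/2,\delta}$. Then $V$ may be locally unbounded. It is continuous if $\mu$ and $\mu^{-1}$ belong to the Lorentz space $L_{p,1}(-1,1)$.
\end{corollary}

\begin{remark}
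For $\mu\equiv1$ we have $\kappa\equiv2$, and $\omega_h$ is dominated by the $L_2$ modulus used in \cite{D}. Data given only in $Q_1$ can be reflected evenly in $t$ and cut off. Thus Theorems \ref{thm1} and \ref{thm2} contain the two main theorems of \cite{D}. By Lebesgue's differentiation theorem, (a) holds with $\theta=0$ only if $w$ is locally bounded. Hence Theorem 2.2 of \cite{D} holds with no loss exactly for the locally uniformly elliptic laminates. This does not conflict with the estimates without loss in \cite{STV1,AFV,DJ1}, where the flux vanishes on the hyperplane of degeneracy.
\end{remark}

\begin{remark}
Condition \eqref{kap} with $\theta\in(0,1)$ does not imply higher integrability. Since $w(I)\le2\ell(I)+|\mu(I)-\sigma(I)|$, it holds whenever a primitive of $\mu-\sigma$ is in $C^{1-\theta}$. For example, on disjoint intervals of lengths $j^{-2}2^{-j}$, $j\ge1$, let $\mu$ alternate between $2^j$ and $2^{-j}$ in an even number of equal layers of thickness at most $2^{-j/\theta}$, and let $\mu=1$ elsewhere. Then \eqref{kap} holds, while neither $\mu$ nor $\sigma$ is in any $L_p$ with $p>1$.
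\end{remark}

\begin{remark}
We do not decide the endpoint $\gamma=\delta-1/p$ in Theorem \ref{thm3}. We also do not claim that the integral condition of Theorem \ref{thm1} is necessary for each individual non-monotone weight, and we do not treat matrices which degenerate at different rates in different tangential directions.
\end{remark}

\section{Some auxiliary estimates}\label{sec3}

\subsection{Cells}
A \emph{tiling} is a sequence of intervals $I_j=[s_j,s_{j+1}]$, $j\in\mathbb Z$, whose union is $\bR$. Tilings by $r$-cells exist, because $\ell$ is continuous in the endpoints, $\mu=1$ near infinity, and $w$ is locally integrable.

\begin{lemma}\label{lemcell}
i) An interval with $\ell(I)\le r_1+r_2$ is a union of two intervals with $\ell(I_1)\le r_1$ and $\ell(I_2)\le r_2$. In particular, $m$ is subadditive.

ii) If $\omega=\omega_h$ or $\omega(r)=r$, then $\sum_{k\ge1}\kappa(2^{-k})\omega(2^{-k})\le N(d)\cJ[\omega]$.

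iii) Let $I$ be an $r$-cell and $h_*(s)=\fint_{Q'_r(z_0')}h(z',s)\,dz'$. Then for every $y'$,
$$
\fint_{Q'_r(y')}\int_I|h-h_*|\,p_I\,ds\,dz'\le N(d)\big(1+|y'-z_0'|_2/r\big)^2\omega_h(r).
$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\ell(I_1)+\ell(I_2)\le\ell(I_1\cup I_2)$ for adjacent intervals. This gives i).

If $r\le R\le2r$, every $r$-cell $I$ lies in an $R$-cell $I'$. Then $\mu(I')\le4\mu(I)$ and $\sigma(I')\le4\sigma(I)$, so $p_I\le4p_{I'}$ on $I$. Hence $\omega_h(r)\le N\omega_h(R)$. Since also $\kappa(r)\le2\kappa(R)$, we get ii).

For iii), join $Q'_r(z_0')$ to $Q'_r(y')$ by at most $N(1+|y'-z_0'|_2/r)^2$ cylinders of radius $r$, consecutive ones sharing at least half of their measure. The averages of $h$ over consecutive cylinders differ by at most $4\omega_h(r)$ in $L_1(I,p_I\,ds)$.
\end{proof}

\subsection{Reduction to dyadic estimates}
The following lemma is proved in the Appendix.

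\begin{lemma}\label{lemapp}
Let $u$ be a weak solution of \eqref{sys} in $Q_1$. If $\rho=1$, assume that $w\in L_p(-1,1)$ with $p>1$. Then $u|_{Q_{7/8}}$ extends to a weak solution in $\cQ_{7/8}$. Moreover, there are weak solutions $u^\eps$ in $\cQ_{5/6}$ of the systems whose coefficients and data are mollified in $z'$, such that $u^\eps\to u$ in the energy norm, and $u^\eps$, $U^\eps$, and their $z'$-derivatives are bounded in $\cQ_{3/4}$. The energy norms of the extension and of $u^\eps$ are at most $N\cD$.
\end{lemma}

From now on $u$ denotes the extension or one of the $u^\eps$. We rewrite \eqref{sys} as a first-order system in $s$. Set
$$
Z=(Z_1,\dots,Z_d)=(\sqrt\mu\,D_{x'}u,\sqrt\sigma\,U),\qquad Z_0=\sqrt\mu\,u,
$$
and define $T=(T_1,\dots,T_d)$ and $T_0$ by
$$
\sqrt\mu\,T_l=\mu A^{l\beta}D_\beta u+\mu B^lu-\bar\mu g_l\quad(l<d),\qquad T_d=\sqrt\mu\,D_du,
$$
$$
\sqrt\mu\,T_0=\bar\mu f-\mu\hat B^\alpha D_\alpha u-\mu Cu .
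$$
Then
\begin{equation}\label{first}
D_du=\sqrt\sigma\,T_d,\qquad D_dU=\rho u_t-\sqrt\mu\sum_{l<d}D_lT_l+\sqrt\mu\,T_0 .
\end{equation}
The definition of $U$ gives
$$
T_d=(A^{dd})^{-1}\Big(Z_d-\sum_{l<d}A^{dl}Z_l-B^dZ_0+\bar\mu\sqrt\sigma\,g_d\Big).
$$
Hence
\begin{equation}\label{const}
T=MZ+M_1Z_0+\sqrt w\,G,\qquad T_0=M_2Z+M_3Z_0+\sqrt w\,G_0 .
\end{equation}
Here $M$ and $M_1$ are smooth functions of $A$ and $B$, while $M_2$ and $M_3$ are smooth functions of all the coefficients. Apart from the factor $\bar\mu\sqrt{\sigma/w}\in[1,\sqrt2]$, which depends only on $s$, $G$ is linear in $g$ with coefficients smooth in $A$, and $G_0$ is linear in $(f,g)$ with coefficients smooth in $(A,\hat B)$.

The matrix $M$ is uniformly elliptic. Indeed, if $T=MZ$ and $\xi=(Z_1,\dots,Z_{d-1},T_d)$, then $A\xi=(T_1,\dots,T_{d-1},Z_d)$. Therefore
\begin{equation}\label{ell}
MZ\cdot Z=A\xi\cdot\xi\ge\nu_1|Z|^2,\qquad |M|\le\nu_1^{-1},
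\end{equation}
with $\nu_1=\nu_1(d,n,\nu,K)>0$.

For a cutoff function $\eta$, the pair $(\eta u,\eta U)$ solves \eqref{first} with $T$ and $T_0$ replaced by
\begin{equation}\label{loc}
\begin{aligned}
T^\eta&=\eta T+(0,\dots,0,Z_0D_d\eta),\\
T_0^\eta&=\eta T_0+\sum_{l<d}T_lD_l\eta+Z_dD_d\eta-\rho\sqrt\sigma\,u\,\eta_t .
\end{aligned}
\end{equation}
Note that $\rho\sqrt\sigma\le\sqrt w$. We write $Z^\eta$ and $Z_0^\eta$ for the quantities $Z$ and $Z_0$ formed from $(\eta u,\eta U)$.

Let $b=2$ if $\rho=\mu$, and $b=2+1/p$ if $\rho=1$. The variable dual to $z'$ is $\zeta=(\tau,\xi)$, and $\varphi(D)$ is the Fourier multiplier in $z'$ with symbol $\varphi$. Fix a smooth $\chi$ equal to $1$ for $|\zeta|_b\le1$ and to $0$ for $|\zeta|_b\ge2$. Let $S_k$ have the symbol $\chi(2^{-bk}\tau,2^{-k}\xi)$, and let $P_k=S_k-S_{k-1}=\varphi_k(D)$. Thus
$$
\supp\varphi_k\subset\{2^{k-1}\le|\zeta|_b\le2^{k+1}\}.
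$$
Finally, set
$$
\Psi(R)=|u|_{z',1/b,1;\cQ_R}+|U|_{0;\cQ_R}.
$$

Throughout, $5/8\le R_1<R_2\le3/4$ and $\Delta=R_2-R_1$. A \emph{cutoff} is a function $\eta\in C_0^\infty(\cQ_{R_2})$ which equals $1$ on $\cQ_{R_1}$ and whose derivatives of order $j$ are bounded by $N_j\Delta^{-j}$. By $N_\Delta$ we denote constants of the form $N\Delta^{-N}$.

The functions $\sqrt w\,T^\eta$, $\sqrt\mu\,T_0^\eta$, and $\rho\eta u$ have $L_1$ norms at most $N_\Delta\cD$. Apply $S_k$ to the system \eqref{first} for $(\eta u,\eta U)$ and integrate in $s$ from $-1$. We see that $S_k(\eta u)$, $S_k(\eta U)$, and their $z'$-derivatives are continuous, and that
\begin{equation}\label{low}
|S_k(\eta u)|_{z',1/b,1}+|S_k(\eta U)|_0\le N_\Delta2^{Nk}\cD,\qquad k\ge0.
\end{equation}

\begin{lemma}\label{lemabs}
Let $\Psi(3/4)<\infty$, $\cD_1\ge\cD$, and $c>0$, and let $\alpha_k,\beta_k\ge0$ be summable. Suppose that for all $R_1<R_2$ there is a cutoff $\eta$ such that, for $k\ge1$,
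$$
|P_k(\eta u)|_{z',1/b,1;\cQ_{R_1}}+|P_k(\eta U)|_{0;\cQ_{R_1}}\le(\alpha_k+N_\Delta2^{-ck})(\Psi(R_2)+\cD_1)+\beta_k .
$$
Then $\Psi(2/3)\le N(\cD_1+\sum_k\beta_k)$, where $N$ also depends on $c$ and $\{\alpha_k\}$.
\end{lemma}

\begin{proof}
Let $k_0\ge0$ be the least integer with $\sum_{k>k_0}(\alpha_k+N_\Delta2^{-ck})\le1/2$. Then $2^{k_0}\le N_\Delta$. Summing over $k>k_0$ and using \eqref{low}, we get
$$
\Psi(R_1)\le\tfrac12\Psi(R_2)+N_\Delta\cD_1+\sum_k\beta_k .
$$
Iterate this along radii which increase geometrically from $2/3$ to $3/4$, with a ratio sufficiently close to $1$.
\end{proof}

\subsection{The estimate at one frequency}
A \emph{box symbol} of size $(\lambda_0,\lambda_1)$ is a smooth function $\varphi$, supported in $\{|\tau|\le\lambda_0,\ |\xi|\le\lambda_1\}$, such that each derivative of $\varphi(\lambda_0\cdot,\lambda_1\cdot)$ obeys a fixed bound. If $\varphi$ is a box symbol, so are $\tau\varphi/\lambda_0$ and $\xi_l\varphi/\lambda_1$. Put
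$$
a_\zeta=|\xi|^2\mu+|\tau|\rho,\qquad a=\lambda_1^2\mu+\lambda_0\rho .
$$
A tiling is \emph{adapted} to $\varphi$ if, with $\sigma_j=\sigma(I_j)$ and a fixed constant $L$,
\begin{equation}\label{adapt}
L^{-1}\le\sigma_j\,a_\zeta(I_j)\le\sigma_j\,a(I_j)\le L\quad\text{for all }j\text{ and all }\zeta\in\supp\varphi .
\end{equation}
On $I_j$ we use the density and the norm
$$
\pi_j=\sigma/\sigma_j+\sigma_ja,\qquad |X|_j^2=|v|^2/\sigma_j+\sigma_j|y|^2\quad\text{for }X=(v,y)\in\mathbb C^{2n}.
$$
Then $\pi_j(I_j)\le1+L$. In this subsection, constants depend only on $d,n,\nu_1,L$, and the bounds for $\varphi$. In particular, they do not depend on the weight.

Let $M_*=M_*(s)$ be a real matrix satisfying \eqref{ell}. For $X=(v,y)$, write
$$
Z=(\ii\sqrt\mu\,\xi_1v,\dots,\ii\sqrt\mu\,\xi_{d-1}v,\sqrt\sigma\,y),
$$
$$
\mathsf A(\zeta)X=\Big(\sqrt\sigma\,(M_*Z)_d,\ \ii\tau\rho v-\ii\sqrt\mu\sum_{l<d}\xi_l(M_*Z)_l\Big).
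$$
Since $|Z|^2=\mu|\xi|^2|v|^2+\sigma|y|^2$, for $|\tau|\le\lambda_0$ and $|\xi|\le\lambda_1$ we have on $I_j$
\begin{equation}\label{Abd}
|\mathsf A(\zeta)X|_j\le N\pi_j^{1/2}\big(a_\zeta|v|^2+\sigma|y|^2\big)^{1/2}\le N\pi_j|X|_j .
\end{equation}
Fix $j_0\in\mathbb Z$. Let $\cX$ and $\cY$ be the spaces of continuous and of locally integrable functions, respectively, with the finite norms
$$
\|X\|_\cX^2=\sum_je^{-2\eps|j-j_0|}\sup_{I_j}|X|_j^2,\qquad
\|F\|_\cY^2=\sum_je^{-2\eps|j-j_0|}\Big(\int_{I_j}|F|_j\,ds\Big)^2 .
$$

\begin{lemma}\label{lemode}
There is $\eps>0$ such that, for every $\zeta\in\supp\varphi$ and $F\in\cY$, the equation $X'=\mathsf A(\zeta)X+F$ has a unique solution $X\in\cX$. It satisfies $\|X\|_\cX\le N\|F\|_\cY$.
\end{lemma}

\begin{proof}
First let $X=(v,y)$ solve the homogeneous equation on $I_j$. With the Hermitian inner product,
$$
\langle y,v\rangle'=\ii\tau\rho|v|^2+\sum_{l<d}\langle(M_*Z)_l,Z_l\rangle+\langle Z_d,(M_*Z)_d\rangle .
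$$
The real part is at least $\nu_1|Z|^2$. The imaginary part differs from $\tau\rho|v|^2$ by at most $N|Z|^2$. Hence, for a small $\eps_0>0$, the quadratic form
$$
q(X)=\operatorname{Re}\langle y,v\rangle+\eps_0\sgn\tau\operatorname{Im}\langle y,v\rangle
$$
satisfies $q(X)'\ge c(a_\zeta|v|^2+\sigma|y|^2)$.

Let $E=\int_{I_j}(a_\zeta|v|^2+\sigma|y|^2)\,ds$. By \eqref{Abd}, the oscillation of $X$ on $I_j$ in the norm $|\cdot|_j$ is at most $NE^{1/2}$. Also $\min_{I_j}\sigma_j|y|^2\le E$, and $\min_{I_j}|v|^2/\sigma_j\le LE$ by \eqref{adapt}. Thus $\sup_{I_j}|X|_j^2\le NE$, and so
\begin{equation}\label{qinc}
q(X(s_{j+1}))-q(X(s_j))\ge c\sup_{I_j}|X|_j^2 .
\end{equation}

Now let $X\in\cX$ solve the inhomogeneous equation. Put
$$
X_j=\sup_{I_j}|X|_j,\qquad F_j=\int_{I_j}|F|_j\,ds,\qquad q_j=q(X(s_j)).
$$
By \eqref{Abd} and Gronwall's inequality, $X$ differs on $I_j$ by at most $NF_j$, in the norm $|\cdot|_j$, from the homogeneous solution with the same value at $s_j$. Moreover, $|q(X)|\le N|v||y|\le N|X|_j^2$ for every $j$. Therefore \eqref{qinc} and Young's inequality give
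$$
q_{j+1}-q_j\ge cX_j^2-NF_j^2,\qquad |q_j|\le NX_j^2 .
$$
Multiply the first inequality by $e^{-2\eps|j-j_0|}$ and sum by parts. We obtain
$$
c\|X\|_\cX^2\le N\eps\|X\|_\cX^2+N\|F\|_\cY^2 .
$$
For small $\eps$ this proves the estimate and uniqueness.

The same argument applies on $[s_{-J},s_J]$ with the condition $v=0$ at both ends, because $q$ vanishes there. For this linear boundary value problem, uniqueness implies existence. Letting $J\to\infty$ along a subsequence, we get a solution in $\cX$.
\end{proof}

We call a function $H^\sharp(z',s)$ \emph{negligible} if $H^\sharp/\sqrt w$ is bounded and its Fourier transform in $z'$ is supported in a closed set which is independent of $s$ and disjoint from $\supp\varphi$. Set
$$
\Phi(z')=\lambda_0\lambda_1^{d-1}\big(1+\lambda_0|t|+\lambda_1|x'|\big)^{-d-5}.
$$

\begin{proposition}\label{prop}
Let $\Psi(R_2)<\infty$ and let $\eta$ be a cutoff. Let $\varphi$, $\{I_j\}$, and $M_*$ be as above, and set
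$$
H=\big(T^\eta-M_*Z^\eta,\ \lambda_1^{-1}T_0^\eta\big).
$$
Then for any negligible $H^\sharp$, any $z_0'$, and any $s\in I_{j_0}$,
\begin{multline}\label{key}
|\varphi(D)(\eta u,\eta U)(z_0',s)|_{j_0}\\
\le N\int_{\bR^d}\Phi(z_0'-z')\sum_je^{-\eps|j-j_0|}\Big(\int_{I_j}\pi_j^{1/2}|H-H^\sharp|(z',\cdot)\Big)\,dz'.
\end{multline}
\end{proposition}

\begin{proof}
Write $H=(H_1,\dots,H_d,H_0)$, and let $\cF$ be the Fourier transform in $z'$. By \eqref{first}, for each $\zeta$ the function $X=\cF(\eta u,\eta U)(\zeta,\cdot)$ is an absolutely continuous, compactly supported solution of
$$
X'=\mathsf A(\zeta)X+\mathsf B(\zeta)\cF H,\qquad
\mathsf B(\zeta)H:=\Big(\sqrt\sigma H_d,\ \sqrt\mu\big(\lambda_1H_0-\ii\sum_{l<d}\xi_lH_l\big)\Big).
$$
Let $\cH$ be defined like $\cY$, with $\pi_j^{1/2}|H|$ in place of $|F|_j$. Since $\sup_jw(I_j)<\infty$, both $H$ and $H^\sharp$ are bounded $\cH$-valued functions of $z'$.

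The operators $\mathsf A:\cX\to\cY$ and $\mathsf B:\cH\to\cY$ are polynomials of degree at most two in $(\tau/\lambda_0,\xi/\lambda_1)$. They are bounded by $N$ on the box, by \eqref{Abd} and the inequality $|\mathsf BH|_j\le N\pi_j^{1/2}|H|$. Hence so are their coefficients. By a Neumann series, the solution operator $\mathsf R(\zeta):\cY\to\cX$ of Lemma \ref{lemode} is defined and smooth near $\supp\varphi$, with $\partial\mathsf R=\mathsf R(\partial\mathsf A)\mathsf R$. Thus each derivative of $\varphi\mathsf R\mathsf B$ in the variables $(\tau/\lambda_0,\xi/\lambda_1)$ is bounded. Integrating by parts, we see that $\Gamma=\cF^{-1}(\varphi\mathsf R\mathsf B)$ satisfies
$$
\|\Gamma(z')\|_{\cH\to\cX}\le N\Phi(z').
$$

By uniqueness, $X=\mathsf R\mathsf B\cF H$ on $\supp\varphi$, so $\varphi(D)(\eta u,\eta U)=\Gamma*H$. Take $\psi\in C_0^\infty$ equal to $1$ on $\supp\varphi$ and vanishing near the spectrum of $H^\sharp$. Then $\Gamma*H^\sharp=\Gamma*\psi(D)H^\sharp=0$. Since the $\ell_2$ norm is dominated by the $\ell_1$ norm, \eqref{key} follows.
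\end{proof}

\section{Systems with partially Dini coefficients}\label{sec4}

In this section we prove Theorem \ref{thm1}. Here $\rho=\mu$ and $b=2$.

\emph{Step 1: A dyadic estimate.} Suppose that $\Psi(R_2)<\infty$, and put $\Theta=\Psi(R_2)+\cD$. Let $\eta$ be a cutoff equal to $1$ on $\cQ_{R_1+\Delta/2}$. Let $k\ge1$ and $r=2^{-k}$. We claim that in $\cQ_{R_1}$, for any fixed $i,l\ge0$,
\begin{multline}\label{dyad}
r^{2i+l}\Big(r^{-1}|\partial_t^iD_{x'}^lP_k(\eta u)|+|\partial_t^iD_{x'}^lP_k(\eta U)|\Big)\\
\le N\kappa(r)\big(\omega(r)\Theta+\omega_g(r)\big)+N_\Delta r\,\Theta .
\end{multline}

The symbol $\varphi$ of $r^{2i+l}\partial_t^iD_{x'}^lP_k$ is a box symbol with $\lambda_0=4/r^2$ and $\lambda_1=2/r$. On its support, $a_\zeta\ge\mu/(4r^2)$. Hence any tiling by $r$-cells is adapted, with $L=8$, and $2p_{I_j}\le\pi_j\le16p_{I_j}$. Since $\sigma_j\le m(r)$ and $r^2/\sigma_j=\mu(I_j)\le m(r)$, we have on $I_j$
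$$
r^{-1}|v|+|y|\le2r^{-1}\sqrt{m(r)}\,|(v,y)|_j,\qquad w\le m(r)\pi_j .
$$
Fix $z_0=(z_0',s_*)\in\cQ_{R_1}$ and number the cells so that $s_*\in I_0$. By Proposition \ref{prop}, the left-hand side of \eqref{dyad} at $z_0$ is at most
\begin{equation}\label{int}
N\kappa(r)\int_{\bR^d}\Phi(z_0'-z')\sum_je^{-\eps|j|}\int_{I_j}\frac{|H-H^\sharp|}{\sqrt w}\,p_{I_j}\,ds\,dz'.
\end{equation}

Let $M_*$, $M_{1*}$, and $G_*$ be the averages of $M$, $M_1$, and $G$ over $Q'_r(z_0')$. We choose
$$
H^\sharp=\big(M_{1*}\sqrt\mu\,(\eta u)(z_0',s)+\sqrt w\,G_*,\ 0\big).
$$
It is independent of $z'$, hence negligible. Where $|z-z_0|_2<\Delta/2$ we have $\eta=1$, so that, by \eqref{const},
$$
H=\big((M-M_*)Z+M_1Z_0+\sqrt w\,G,\ rT_0/2\big),
$$
and $|Z|+|Z_0|+|T_0|\le N\Theta\sqrt w$. Elsewhere, \eqref{loc} gives
$$
|H-H^\sharp|\le N_\Delta\Theta\sqrt w\le N_\Delta|z-z_0|_2^2\,\Theta\sqrt w .
$$
Thus, almost everywhere,
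\begin{multline*}
\frac{|H-H^\sharp|}{\sqrt w}\le N\Theta\big(|M-M_*|+|M_1-M_{1*}|+|z'-z_0'|_2+r\big)\\
+|G-G_*|+N_\Delta\Theta|z-z_0|_2^2 .
\end{multline*}
We insert this into \eqref{int}. For the oscillation terms we use Lemma \ref{lemcell} iii), together with
$$
\omega_M+\omega_{M_1}\le N(\omega_A+\omega_B),\qquad \omega_G\le N(\omega_g+|g|_0\,\omega_A).
$$
On $I_j$ we have $|s-s_*|\le(|j|+1)r$. So the last term contributes at most $N_\Delta\kappa(r)r^2\Theta\le N_\Delta r\Theta$. This proves \eqref{dyad}.

\emph{Step 2: Boundedness and continuity.} For any $h$,
\begin{equation}\label{interp}
|h|_{z',1/b,1;\cQ_R}\le N\big(r^{-1}|h|_{0;\cQ_R}+|D_{x'}h|_{0;\cQ_R}+r^{b-1}|h_t|_{0;\cQ_R}\big).
\end{equation}
Mollification in $z'$ does not increase $\omega_A$, $\omega_B$, or $\omega_g$. By \eqref{dyad}, \eqref{interp}, and Lemma \ref{lemcell} ii), we may apply Lemma \ref{lemabs} to $u^\eps$ with $\alpha_k=N(\kappa\omega)(2^{-k})$ and $\beta_k=N(\kappa\omega_g)(2^{-k})$. This gives
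$$
\Psi(2/3)\le N(\cJ[\omega_g]+\cD)
$$
for $u^\eps$. Since $(u^\eps,U^\eps)\to(u,U)$ in $L_1$, the same bound holds for $u$.

Now \eqref{dyad} applies to $u$ itself with $R_1=5/8$ and $R_2=2/3$. It shows that the continuous functions $S_k(\eta u)$, $D_{x'}S_k(\eta u)$, and $S_k(\eta U)$ converge uniformly in $\cQ_{5/8}$. Their limits are $u$, $D_{x'}u$, and $U$. The theorem is proved.

\section{Systems with partially H\"older coefficients}\label{sec5}

We prove Theorems \ref{thm2} and \ref{thm3} together. As before, $r=2^{-k}$. It suffices to show that, for some cutoff $\eta$ equal to $1$ on $\cQ_{5/8}$ and all $i,l\ge0$,
\begin{equation}\label{goal}
r^{2i+l}r^{(b-2)i}\Big(r^{-1}|\partial_t^iD_{x'}^lP_k(\eta u)|+|\partial_t^iD_{x'}^lP_k(\eta U)|\Big)\le N_{i,l}\,r^\gamma\cD_1\quad\text{in }\cQ_{5/8}.
\end{equation}

Indeed, to estimate an increment in $z'$ of size $h$, sum the bounds for the dyadic pieces when $r\le h$ and the bounds for their first derivatives when $r>h$. The low frequencies are controlled by \eqref{low}. This gives \eqref{hol} and the estimate of Theorem \ref{thm3}, even in $\cQ_{5/8}$. The continuity of $V$ follows as in Section \ref{sec4}.

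To obtain \eqref{hols}, observe that in $\cQ_{5/8}$ the function $T/\sqrt w$ is then in $C_{z'}^{\gamma/2,\gamma}$, $T_0/\sqrt w$ is bounded, and $u$ is $C^{(1+\gamma)/2}$ in $t$. Let $V^h$ be the parabolic mollification of $V$ in $z'$ at scale $h\le1/16$. By \eqref{first}, in $Q_{1/2}$,
$$
|D_dV^h|\le N\cD_1h^{\gamma-1}w,\qquad |V-V^h|\le N\cD_1h^\gamma .
$$
Take $h=w([s_1,s_2])$ if this is at most $1/16$. Otherwise \eqref{hols} follows from the boundedness of $V$.

In Theorem \ref{thm2} with $\delta\le1$, we have $\kappa\omega\le Nr^\gamma$ and $\kappa\omega_g\le Nr^\gamma\cD_1$. Then \eqref{goal} follows from \eqref{dyad} and the bound for $\Psi(2/3)$. Two cases remain.
\begin{itemize}
\item[Case I.] Theorem \ref{thm2} with $\delta\in(1,2)$. Put $c=1$ and $\delta'=\delta-1$, and let $\cI_k$ be the family of intervals with $\ell(I)\le r$.
\item[Case II.] Theorem \ref{thm3}. Put $\theta=1/p$, $c=1-\theta$, and $\delta'=\delta$, and let $\cI_k$ be the family of intervals with $|I|\le r$.
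\end{itemize}
For a function $h$ of $s$, define
$$
\|h\|_k=r^{(\theta-1)/2}\sup_{I\in\cI_k}\|h\|_{L_2(I)} .
$$
By \eqref{kap} or by H\"older's inequality, $\|\sqrt w\|_k\le N$. The norms $\|\cdot\|_k$ and $\|\cdot\|_{k+1}$ are comparable. In Case I this follows from Lemma \ref{lemcell} i).

\subsection{Decomposition into boxes}

\begin{lemma}\label{lembox}
Let $n_k=1$ in Case I and $n_k=(k+2)^2$ in Case II. For large $k$, $\varphi_k$ is a sum of at most $n_k$ box symbols with $\lambda_1,\lambda_0^{1/b}\ge r^{-c}$. Each of them has an adapted tiling, with $L\le N$, such that every $I_j$ is covered by $N$ members of $\cI_k$ and
\begin{equation}\label{sig}
N^{-1}r^{1+\theta}\le\sigma_j\le Nr^{1-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
In Case I take $\varphi_k$ itself and a tiling by $r$-cells.

In Case II let $k_1=\lceil ck\rceil$, and let $k$ be so large that $k_1<k-1$. Take a standard dyadic partition of unity $\{\phi_i\}_{i\ge k_1}$ on $[0,\infty)$, with $\supp\phi_{k_1}\subset[0,2^{k_1+1}]$ and $\supp\phi_i\subset[2^{i-1},2^{i+1}]$ for $i>k_1$. The functions
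$$
\varphi=\varphi_k(\zeta)\,\phi_i(|\xi|)\,\phi_l(|\tau|^{1/b})
$$
vanish unless $k-1\le\max(i,l)\le k+1$. They are box symbols with $\lambda_1=2^{i+1}$ and $\lambda_0=2^{b(l+1)}$. Put
$$
a_*=1_{i>k_1}\lambda_1^2\mu+1_{l>k_1}\lambda_0 ,
$$
and tile $\bR$ by intervals with $\sigma(I)a_*(I)=1$. On $\supp\varphi$ we have $a_\zeta\ge a_*/N$. This gives the lower bound in \eqref{adapt}.

Each interval $I$ of the tiling has $|I|\le Nr$. If $i\ge k-1$, this is because $|I|\le\ell(I)\le r$. If $l\ge k-1$, then $|I|\sigma(I)\le r^b$. On the other hand, every interval $I'$ of length at most one satisfies
$$
|I'|\,\sigma(I')\ge|I'|^3/\mu(I')\ge|I'|^b/N,
$$
and the claim follows for large $k$.

Consequently, $w(I)\le Nr^{1-\theta}$. Since $bc=2-\theta-\theta^2$, we get
$$
\sigma(I)a(I)\le1+Nr^{-2c}r^{2-2\theta}+Nr^{-bc}r^{2-\theta}\le N .
$$
Finally, $1/\sigma(I)=a_*(I)\le N(r^{-2}r^{1-\theta}+r^{-b}r)\le Nr^{-1-\theta}$.
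\end{proof}

Suppose that $\Psi(R_2)<\infty$, and put $\Theta=\Psi(R_2)+\cD_1$. For a cutoff $\eta$, consider the following function of $z'$:
\begin{multline*}
e[\varphi,\eta]=\|\varphi(D)Z^\eta\|_k+r^{-c}\|\varphi(D)Z^\eta_0\|_k\\
+r^\theta\sup_s\big(r^{-1}|\varphi(D)(\eta u)|+|\varphi(D)(\eta U)|\big).
\end{multline*}
We claim that for each box symbol $\varphi$ of Lemma \ref{lembox},
\begin{equation}\label{ebd}
e[\varphi,\eta](z_0')\le N\int_{\bR^d}\Phi(z_0'-z')\,\|(H-H^\sharp)(z',\cdot)\|_k\,dz'.
\end{equation}

Denote the right-hand side of \eqref{key} by $\Lambda_{j_0}$. The inner integral there is at most $N\|(H-H^\sharp)(z',\cdot)\|_{L_2(I_j)}$. Together with \eqref{sig}, this bounds the last term of $e[\varphi,\eta]$. Next, applying \eqref{key} to $\varphi$ and to $\xi_l\varphi/\lambda_1$, we get at $z_0'$
$$
|\varphi(D)Z^\eta|+\lambda_1|\varphi(D)Z_0^\eta|\le N\pi_j^{1/2}\Lambda_j\quad\text{on }I_j .
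$$
For $I\in\cI_k$, the $L_2(I)$ norm of the left-hand side is therefore at most $N(\sum_j\Lambda_j^2)^{1/2}$, the sum being over those $j$ for which $I_j$ meets $I$. For each $i\in\mathbb Z$, the union of the corresponding intervals $I_{j+i}$ is covered by $N(1+|i|)$ members of $\cI_k$. Minkowski's inequality now gives \eqref{ebd}, since $\sum_ie^{-\eps|i|}(1+|i|)^{1/2}\le N$.

\subsection{The bootstrap argument}
Let $\delta_0=\min(\delta,1)$, and fix an integer $J\ge6/(c\delta_0)$. Take cutoffs $\eta_0,\dots,\eta_J$ such that $\eta_{l-1}=1$ near $\supp\eta_l$. Put
$$
E_k^l=\sup_{z'}e[\varphi_k,\eta_l],\qquad \tilde E_k^l=\sum_{|k'-k|\le2}E_{k'}^l .
$$
Since $|Z^{\eta_l}|+|Z_0^{\eta_l}|\le N_\Delta\Theta\sqrt w$, we have the crude bound
\begin{equation}\label{crude}
E_k^l\le N_\Delta r^{-1}\Theta .
\end{equation}

Let $\eta=\eta_l$ and $\eta_-=\eta_{l-1}$. By \eqref{const} and \eqref{loc},
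\begin{align*}
T^\eta-M_*Z^\eta&=(M-M_*)Z^\eta+\tilde M_1Z_0^{\eta_-}+\sqrt w\,\eta G,\\
T_0^\eta&=\tilde M_2Z^{\eta_-}+\tilde M_3Z_0^{\eta_-}+\sqrt w\,\tilde G_0 .
\end{align*}
Here $M$, $\tilde M_1$, and $\eta G/\Theta$ have $C_{z'}^{\delta/b,\delta}$ norms at most $N_\Delta$. The functions $\tilde M_2$, $\tilde M_3$, and $\tilde G_0/\Theta$ have $C_{z'}^{\delta'/b,\delta'}$ norms at most $N_\Delta$. The term containing $u\eta_t$ has been included in $\tilde G_0$, which is allowed because $\delta'<1$.

Fix $z_0'$ and take $M_*(s)=M(z_0',s)$. Let $\tilde P_k=\sum_{|k'-k|\le2}P_{k'}$. Its symbol is $1$ for $2^{k-2}\le|\zeta|_b\le2^{k+2}$. We split each of the four products $hY$ above, where $h$ is the coefficient, as
$$
hY=(S_{k-4}h)\,\tilde P_kY+(h-S_{k-4}h)Y+(S_{k-4}h)(Y-\tilde P_kY).
$$
The spectrum of $S_{k-4}h$ lies in $|\zeta|_b\le2^{k-3}$, and $|\cdot|_b$ is subadditive. So the last term is negligible. The terms $\sqrt w\,S_{k-4}(\eta G)$ and $\sqrt w\,S_{k-4}\tilde G_0$ are negligible as well. We put all of these into $H^\sharp$.

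The kernel of $S_{k-4}$ has integral one and vanishing first moments. Hence $|h-S_{k-4}h|\le Nr^\delta|h|_{z',\delta/b,\delta}$, and similarly for $\delta'$. Moreover,
$$
|S_{k-4}M-M_*|\le N(r+|z'-z_0'|_b)^{\delta_0},\qquad \lambda_1^{-1}\le r^c,\qquad \lambda_1^{-1}r^{\delta'}\le r^\delta .
$$
It follows that
$$
\|(H-H^\sharp)(z',\cdot)\|_k\le N_\Delta\Big((r+|z'-z_0'|_b)^{\delta_0}\tilde E_k^l+r^c\tilde E_k^{l-1}+r^\delta\Theta\Big).
$$
Since $\lambda_1,\lambda_0^{1/b}\ge r^{-c}$, we have $\int\Phi(z')|z'|_b^{\delta_0}dz'\le Nr^{c\delta_0}$. Summing \eqref{ebd} over the boxes, we obtain for large $k$
$$
E_k^l\le N_\Delta n_k\Big(r^{c\delta_0}\big(\tilde E_k^l+\tilde E_k^{l-1}\big)+r^\delta\Theta\Big),\qquad 1\le l\le J .
$$
Note that $n_kr^{c\delta_0/2}\le N$. Starting from \eqref{crude}, which also covers the bounded values of $k$, an induction on $i$ gives
$$
E_k^l\le N_\Delta\big(n_kr^\delta+r^{ic\delta_0/2-1}\big)\Theta\quad\text{for }i\le l\le J,\ k\ge1 .
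$$
Taking $i=J$, we get $E_k^J\le N_\Delta n_kr^\delta\Theta$. In both cases $n_kr^{\delta-\theta}\le Nr^\gamma$. Thus, with $\eta=\eta_J$,
\begin{equation}\label{fin}
r^{-1}|P_k(\eta u)|_0+|P_k(\eta U)|_0\le N_\Delta r^\gamma\big(\Psi(R_2)+\cD_1\big).
\end{equation}
By Bernstein's inequality, the same holds with $r^{bi+l}\partial_t^iD_{x'}^lP_k$ in place of $P_k$.

Now \eqref{interp} and Lemma \ref{lemabs} yield $\Psi(2/3)\le N\cD_1$ for $u^\eps$, and hence for $u$. Applying \eqref{fin} to $u$ with $R_1=5/8$ and $R_2=2/3$, we obtain \eqref{goal}. Theorems \ref{thm2} and \ref{thm3} are proved.

\section{Necessity of the conditions}\label{sec6}

For functions of $s$, let
$$
\cE_r(v,\phi)=\int_\bR\mu\,(v'\phi'+r^{-2}v\phi)\,ds,\qquad \cE_r(v)=\cE_r(v,v).
$$
Given an $r$-cell $I$, split it into two intervals of equal $\sigma$-measure. Let $h_I$ be $1$ on the left one, $-1$ on the right one, and $0$ elsewhere. The function $\phi_I=\int_{-\infty}^s\sigma h_I$ is supported in $I$, and its maximum is $\sigma(I)/2$. Hence
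\begin{equation}\label{tent}
\cE_r(\phi_I)\le\sigma(I)+r^{-2}\mu(I)\sigma(I)^2/4=\tfrac54\sigma(I).
\end{equation}

\begin{lemma}\label{lemtest}
Let $I$ be an $r$-cell with $r\le1$, and let $\delta\in(0,2)$. There is a solution of \eqref{model} with energy norm at most $N$ and $|g|_{x',\delta}\le Nr^{-\delta}$, such that one component of $V$ has the form $y(s)\sin(x^1/r)$ or $y(s)\cos(x^1/r)$, where $y$ is continuous and
$$
\max_I|y|\ge w(I)/(10r).
$$
\end{lemma}

\begin{proof}
By the Riesz representation theorem, there is $v$ with $\cE_r(v,\phi)=\int h_I\phi'$ for all $\phi$ of finite energy. Then $\cE_r(v)\le\sigma(I)$. By \eqref{tent},
$$
4\max_I|v|\ge\int h_Iv'=\cE_r(v)\ge\frac{\cE_r(v,\phi_I)^2}{\cE_r(\phi_I)}\ge\frac45\sigma(I).
$$
The function $u=v(s)\cos(x^1/r)$ solves \eqref{model} with $\bar\mu g=h_I\cos(x^1/r)e_d$. If $\sigma(I)\ge\mu(I)$, then $D_1u$ is the required component.

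If $\mu(I)>\sigma(I)$, let $\tilde v$ and $\tilde h$ be the functions $v$ and $h_I$ constructed for the weight $\sigma$. Thus $(\sigma\tilde v'-\tilde h)'=r^{-2}\sigma\tilde v$ and $\max_I|\tilde v|\ge\mu(I)/5$. Put $v=r(\sigma\tilde v'-\tilde h)$. Then
$$
\mu v'=\tilde v/r,\qquad (\mu v')'-r^{-2}\mu v=\mu\tilde h/r,\qquad \cE_r(v)\le4\mu(I).
$$
So $u=v(s)\cos(x^1/r)$ solves \eqref{model} with $\bar\mu g=\mu\tilde h\sin(x^1/r)e_1$, and the required component is $U=r^{-1}\tilde v\cos(x^1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Assume (a). Rescale a small cylinder to $Q_1$ and reset the rescaled weight to $1$ outside $(-1,1)$. Splitting intervals at $\pm1$, we see that the new weight satisfies \eqref{kap}. Thus (b) follows from Theorem \ref{thm2} and a covering argument. Clearly (b) implies (c).

Assume that (c) holds and (a) fails. Then $\theta<1$, and there are $r_j$-cells $I_j$ in a compact set $J\subset(-1,1)$ with $w(I_j)r_j^{\theta-1}\to\infty$. Necessarily $r_j\to0$. Let $u_j$ be the solutions given by Lemma \ref{lemtest}, and choose $R<1$ with $J\subset(-R,R)$.

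For $(c_j)\in\ell_1$, the function $\sum_jc_jr_j^\delta u_j$ is a weak solution of \eqref{model} with $g\in C^\delta_{x'}$. The linear map $(c_j)\mapsto V$ is continuous into $L_1(B_1)$, and by (c) it takes values in $C^\gamma_{x'}(B_R)$. By the closed graph theorem, it is bounded into the latter space. Evaluating it on the unit vectors, we get
$$
r_j^{\delta-\gamma}\,w(I_j)/r_j\le N
$$
for large $j$, a contradiction. The last assertion is proved in the same way, with $\gamma=0$ and $L_\infty(B_R)$ in place of $C^\gamma_{x'}(B_R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $I^r$ be the $r$-cell centered at $0$. We first show that
\begin{equation}\label{cent}
\sigma(I^r)\le m(r)\le2\sigma(I^r).
\end{equation}
Given $I$ with $\ell(I)\le r$, let $I^*$ be the centered interval with $\sigma(I^*)=\sigma(I)$. Since $\mu$ is nondecreasing in $|s|$,
$$
\mu(I^*)=\int_{I^*}\mu^2\sigma\le\int_I\mu^2\sigma=\mu(I).
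$$
Hence $I^*\subset I^r$. Since $\mu\le1$, we have $w\le2\sigma$, and \eqref{cent} follows.

The functions $h_j(x)=\sum_{1\le k<2^j}(1-k2^{-j})k^{-1}\sin kx$ are Fej\'er means of the sawtooth function. So $|h_j|\le\pi/2$ and $|h_j'|\le2^j$. Put
$$
h=\sum_{j\ge0}\big(\omega(2^{-j})-\omega(2^{-j-1})\big)h_j=\sum_{k\ge1}\frac{c_k}k\sin kx .
$$
The modulus of continuity of $h$ at $r\le1$ is at most
$$
\pi\omega(r)+\sum_{2^{-j}>r}\omega(2^{-j})2^jr\le N\omega(r),
$$
because $\omega(r)r^{-\delta}$ is nonincreasing. Also, $\omega(1)\ge c_k\ge\frac12\omega(1/(4k))\ge\frac18\omega(1/k)$.

Let $v_k$ satisfy $\cE_{1/k}(v_k,\phi)=2\phi(0)$ for all $\phi$ of finite energy. Since $\phi(0)^2\le N\cE_1(\phi)$, we have $\cE_{1/k}(v_k)\le N$. Testing with $\phi_I$ for $I=I^{1/k}$, and using \eqref{tent} and \eqref{cent}, we get
$$
2v_k(0)=\cE_{1/k}(v_k)\ge\tfrac45\sigma(I^{1/k})\ge\tfrac25m(1/k).
$$
By orthogonality, the series $u=\sum_kc_kk^{-1}v_k(s)\sin kx^1$ converges in the energy norm. It solves \eqref{model} with $\bar\mu g=-h(x^1)\sgn(s)\,e_d$.

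Suppose that $D_1u$ is bounded near the origin. The map $s\mapsto u(\cdot,s)$ is continuous into $L_{2,\mathrm{loc}}$. Hence the distribution $\sum_kc_kv_k(0)\cos kx^1$ is bounded near $x^1=0$. Test it with a compactly supported approximate identity whose Fourier transform is nonnegative. By Fatou's lemma, $\sum_kc_kv_k(0)<\infty$. But
$$
40\sum_kc_kv_k(0)\ge\sum_k\omega(1/k)m(1/k)\ge\int_0^1\omega(r)m(r)\frac{dr}{r^2}=\cJ[\omega]=\infty .
$$
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $w^*$ be the decreasing rearrangement of $w$ on $(-1,1)$. Since $|I|\le\ell(I)$, we have $\kappa(r)\le r^{-1}\int_0^rw^*$ for $r\le1$. So $w\in L_p$ implies \eqref{kap} with $\theta=1/p$, and $w\in L_{p,1}$ with $p>1$ implies $\cJ[r^{1/p}]<\infty$. The positive assertions follow from Theorems \ref{thm2} and \ref{thm1}.

If $0<\theta<a<1/p$, the weight $\mu=|s|^a$ has $w\in L_p$ and violates condition (a). By Theorem \ref{thm4}, the exponent in i) is optimal.

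For ii), take $\mu=|s|^\delta(1-\delta\log|s|)$ in $(-1,1)$. This weight is nondecreasing in $|s|$, $w\in L_p$, and $\kappa(r)\ge c\,r^{-\delta}/\log(e/r)$. Theorem \ref{thm5} applies with $\omega(r)=r^\delta$.
\end{proof}

\begin{remark}\label{rem6}
i) Up to constants, the function $\kappa$ of an arbitrary weight is also that of a weight allowed in Theorem \ref{thm5}. Indeed, let $\tilde m(r)$ be $r$ plus the least concave majorant of $m$. It is comparable to $m$ by Lemma \ref{lemcell} i). For $0<r\le1$ set
$$
s(r)=\int_0^r\Big(\frac{t\,\tilde m'(t)}{\tilde m(t)}\Big)^{1/2}dt,\qquad
\tilde\mu(\pm s(r))=\Big(\frac r{\tilde m(r)\tilde m'(r)}\Big)^{1/2},
$$
and let $\tilde\mu=1$ elsewhere. This weight is nondecreasing in $|s|$. On $[0,s(r)]$ the integral of $1/\tilde\mu$ is $\tilde m(r)$, and that of $\tilde\mu$ is comparable to $r^2/\tilde m(r)$. By \eqref{cent}, the function $\kappa$ of $\tilde\mu$ is comparable to that of $\mu$ on $(0,1]$.

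ii) The loss is not caused only by the right-hand side. In all our examples $\bar\mu g=\mu G_1e_1+G_de_d$, where $G_1$ and $G_d$ are bounded and have the stated regularity in $x'$. The functions $u^2=x^1$ and $u^3=\int_0^s\sigma$ solve $\Div(\mu Du)=0$, and
$$
\bar\mu g=\mu\big(G_1D_1u^2\,e_1+G_dD_du^3\,e_d\big).
$$
So, for small $\eps$, the vector $(\eps u,u^2,u^3)$ solves a homogeneous system of the form \eqref{sys} whose coefficients have that regularity.
\end{remark}

\section{Appendix}

Here we prove Lemma \ref{lemapp}. Let $\cV$ be the space of functions $v$ on $\bR^d$ with $v,Dv\in L_2(\mu\,dx)$. For $\varrho=1$ or $\varrho=\mu$, any interval $I$, and any absolutely continuous function $v$ of $s$,
$$
\sup_I|v|^2\le2\sigma(I)\int_I\mu|v'|^2+\frac2{\varrho(I)}\int_I\varrho|v|^2 .
$$
Taking $\varrho=\mu$, we see that $\cV\subset L_2(\rho\,dx)$. When $\rho=1$, taking $\varrho=1$ and short intervals gives
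$$
\|v\|_{L_2(\mu\,dx)}\le\eps\|Dv\|_{L_2(\mu\,dx)}+N_\eps\|v\|_{L_2(\rho\,dx)}.
$$
When $\rho=\mu$, this inequality is trivial.

The set $C_0^\infty$ is dense in $\cV$. Indeed, after a cutoff and a mollification in $x'$, $D_dv$ is a compactly supported element of $L_2(\mu\,ds;H^1(\bR^{d-1}))$ with zero integral in $s$. Approximate it in this space by smooth functions with zero integral in $s$ and a common compact support. Their primitives converge to $v$ in $H^1(\bR^{d-1})$ uniformly in $s$, and hence in $\cV$.

Thus the bilinear form of $\cP$ is bounded on $\cV$ and satisfies G\aa rding's inequality relative to $L_2(\rho\,dx)$. By Lions' theorem \cite[Chapter 3]{LM}, for every $F\in L_2(-2,2;\cV^*)$ the equation $\cP v=F$ with $v(-2)=0$ has a unique solution in $L_2(-2,2;\cV)$, whose norm is at most $N\|F\|$. The accompanying energy identity justifies the usual Caccioppoli inequality. Since $\sigma\bar\mu^2\le2w$, that inequality bounds the energy norm of $u$ in $Q_{15/16}$ by $N\cD$.

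Let $\psi\in C_0^\infty(\cQ_{15/16})$ equal $1$ on $\cQ_{7/8}$. For $t<0$,
$$
\cP(\psi u)=\Div(\bar\mu\psi g)+\bar\mu\psi f+F_0 ,
$$
where $F_0$ vanishes in $Q_{7/8}$ and has norm at most $N\cD$ in $L_2(-2,0;\cV^*)$. Extend $F_0$ by zero to $t>0$, and let $F$ be the resulting right-hand side. By uniqueness, the solution $v$ of $\cP v=F$ equals $\psi u$ for $t<0$. It is the required extension.

Now mollify the coefficients and $F$ in $z'$, and let $u^\eps$ solve $\cP^\eps u^\eps=F^\eps$ with $u^\eps(-2)=0$. For small $\eps$ we have $F^\eps=\Div(\bar\mu g^\eps)+\bar\mu f^\eps$ in $\cQ_{5/6}$. Moreover,
$$
\cP^\eps(u^\eps-v)=F^\eps-F+(\cP-\cP^\eps)v\to0\quad\text{in }L_2(-2,2;\cV^*),
$$
so $u^\eps\to v$ in the energy norm.

Difference quotients show that all $z'$-derivatives of $u^\eps$ belong to $L_2(-2,1;\cV)$. By \eqref{first}, all $z'$-derivatives of $u^\eps$, $D_du^\eps$, $U^\eps$, and $D_dU^\eps$ are then integrable in $\cQ_{5/6}$. The Sobolev embedding in $z'$ and an integration in $s$ show that $u^\eps$, $U^\eps$, and their $z'$-derivatives are bounded in $\cQ_{3/4}$. This completes the proof.

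\end{document}
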